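\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cp}{\mathbf{P}}
\newcommand{\torus}{\mathbb{T}}
\newcommand{\rzt}{\hat{\mathbb{T}}^\circ}
\newcommand{\rzf}{\hat f}
\newcommand{\tto}{\dashrightarrow}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\pair}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\ind}{\mathrm{Ind}}
\newcommand{\ddeg}{\lambda_1}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\title[Equidistribution for toric maps by renewal]{Equidistribution for toric surface maps\\ by a renewal equation}
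\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37F80 (primary), 14E05, 32H50, 32U40 (secondary)}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Diller and Roeder that preimages of curves equidistribute under internally stable toric surface maps with irrational rotation number. The pullbacks of finitely many curves satisfy a renewal equation, whose inhomogeneous term we bound using Jensen's inequality and the Haar measure of the algebraic torus. Perron's theorem then produces the dynamical degree and the invariant current together. The argument uses no infinite dimensional cohomology, and it gives an exponential rate of convergence.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A basic question about a rational self-map of projective space is whether the iterated preimages of a subvariety settle down to a distribution that depends only on the map. On $\cp^1$ the answer goes back to Brolin \cite{Bro65}, Lyubich \cite{Ly83}, and Freire, Lopes and Ma\~n\'e \cite{FLM83}. For $f:\cp^2\tto\cp^2$, Sibony \cite{Sib99} proved equidistribution for preimages of almost every curve when $\deg f\geq 2$ and $f$ is \emph{algebraically stable}, meaning that $\deg(f^n)=(\deg f)^n$ for all $n$. Maps that become stable after finitely many blowups are treated in \cite{DDG10}.

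Some maps have no stable model. Favre \cite{Fav03} found monomial examples, and Diller and Lin \cite{DiLi16} found many more among the \emph{toric} maps. These are the maps that satisfy
$$
f^*\eta=\rho\,\eta,\qquad \eta:=\frac{dx_1\wedge dx_2}{x_1x_2},
$$
for a constant $\rho\neq 0$. The \emph{first dynamical degree} $\ddeg(f):=\lim\deg(f^n)^{1/n}$ of such a map can even be transcendental \cite{BDJ20}. The simplest toric maps are the \emph{shifted monomial maps}, obtained by following a monomial map with a translation of the torus $\torus=(\C^*)^2$. Every toric map has a piecewise linear \emph{tropicalization} $A:\R^2\to\R^2$. When $A$ is a homeomorphism, its \emph{rotation number} is that of the induced map on the circle of rays. We recall the definition of $A$, and the weak substitute for algebraic stability called \emph{internal stability}, in \S\ref{sec:maps}.

Our purpose is to give a simple proof of the main theorem of Diller and Roeder.

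\begin{thm}[{\cite[Theorem 1.2]{DiRo}}]
\label{thm:main}
Suppose that $f:\cp^2\tto\cp^2$ is toric, internally stable and not a shifted monomial map, and that its tropicalization is a homeomorphism with irrational rotation number. Then $\ddeg(f)>1$, and there is a positive closed $(1,1)$ current $T^*$ of mass one on $\cp^2$ such that
\begin{itemize}
\item $T^*$ gives no mass to any curve;
\item $f^*T^*-\ddeg(f)T^*$ is an effective $\R$-divisor;
\item $\frac{1}{\deg(f^n)}(f^n)^*\Gamma\to(\deg\Gamma)\,T^*$ for every curve $\Gamma\subset\cp^2$.
\end{itemize}
\end{thm}

The proof also gives a rate of convergence, which is not stated in \cite{DiRo}.

\begin{thm}
\label{thm:rate}
In Theorem \ref{thm:main} there are constants $c,C>0$ and $0<\kappa<\ddeg(f)$ such that
$$
\left|\pair{(f^n)^*S-c\,\ddeg(f)^n\,T^*}{\theta}\right|\leq C\kappa^n\norm{\theta}_{C^2}
$$
for all $n\geq 0$, all positive closed $(1,1)$ currents $S$ of mass one, and all smooth $(1,1)$ forms $\theta$.
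\end{thm}

The proof in \cite{DiRo} develops currents and cohomology classes on the inverse limit of all toric surfaces. It obtains convergence of classes from the spectral theorem of Boucksom, Favre and Jonsson \cite{BFJ08}, whose hypothesis is verified by classifying toric maps of minimal dynamical degree. It then passes from classes to currents using canonical homogeneous representatives and a volume estimate, which requires a close study of $f$ near its points of indeterminacy.

We use none of these steps. Let $E_1,\dots,E_s$ be the curves in $\torus$ along which a coordinate of $f$ has a zero or a pole. The vector $X_n$ of their $n$th pullbacks satisfies a \emph{renewal equation}
$$
X_n=R_n+M_1X_{n-1}+\dots+M_nX_0,
$$
in which the $M_k$ are explicit non-negative $s\times s$ matrices. A short argument with Jensen's inequality shows that the currents $R_n$ grow at no greater exponential rate than the iterates of $A$. On the other hand, irrational rotation forces $X_n$ to grow at a strictly greater rate. So the generating function of $(X_n)$ has a single dominant pole. Its location gives $\ddeg(f)$, and its residue gives $T^*$. Beyond basic facts about currents, we quote three classical results: Skoda's integrability theorem, the Denjoy--Koksma inequality, and Perron's theorem on positive matrices.

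Several ideas below come from earlier work. The closest precedent for the renewal equation is the scalar recursion found by Bell, Diller and Jonsson \cite[\S2]{BDJ20} for the \emph{degrees} of their examples, which they analyze by generating functions. We extend it to general toric maps, and from degrees to currents. The complex surface on which we pull back divisors, and the idea of controlling volumes through the tropicalization and the identity $f^*\eta=\rho\eta$, are taken from \cite{DiRo}; see also the sequel \cite{DiRo2}. The behavior of toric maps along the poles of $\eta$ is due to \cite{DiLi16}. Volume estimates are a standard route to equidistribution (see e.g.\ \cite{FaJo03}), and Lemma \ref{lem:renewal} is a matrix form of the classical renewal theorem \cite[Chapter XIII]{Fel68}. We prove everything that we need about toric maps. We do not address the results of \cite{DiRo} on forward images and laminarity. For a development of the methods of \cite{DiRo} in another direction, see Nerri\`ere \cite{Ner26}.

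The remaining sections are arranged as follows.
\begin{itemize}
\item[\S\ref{sec:background}] collects standard facts about currents on $\cp^2$.
\item[\S\ref{sec:maps}] defines tropicalization and internal stability.
\item[\S\ref{sec:volumes}] proves the one analytic estimate, Theorem \ref{thm:estimate}.
\item[\S\ref{sec:pullback}] derives the renewal equation.
\item[\S\ref{sec:current}] solves it and proves Theorems \ref{thm:main} and \ref{thm:rate}.
\end{itemize}

\section{Background}
\label{sec:background}

Curves are irreducible and algebraic, divisors have real coefficients, and we identify a divisor with its current of integration. We normalize $dd^c$ so that $dd^c\log|Q|=\dv Q$ for rational functions $Q$. The Fubini--Study form $\omega$ is normalized so that $V:=\omega^2$ is a probability measure. The \emph{mass} $\pair{S}{\omega}$ of a divisor $S$ is then its degree. The letter $C$ denotes a positive constant that may change from line to line.

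\subsection{Currents and rational maps}

A positive closed $(1,1)$ current of mass one on $\cp^2$ can be written $S=\omega+dd^c\varphi$, where $\varphi$ is $\omega$-plurisubharmonic ($\omega$-psh) and $\sup\varphi=0$. Its pullback by a dominant rational map $g:\cp^2\tto\cp^2$ is the positive closed current $g^*S=g^*\omega+dd^c(\varphi\circ g)$. This has mass $\deg g$ and depends continuously on $S$ in the weak topology; see \cite{Sib99} or \cite[\S1.2]{DDG10}. If $G$ is a \emph{reduced lift} of $g$, i.e.\ a triple of homogeneous polynomials with no common factor that defines $g$, then $g^*\{Q=0\}=\{Q\circ G=0\}$ as divisors.

\begin{lem}
\label{lem:composition}
Let $g,h:\cp^2\tto\cp^2$ be dominant and $S$ be an effective divisor. Then $g^*h^*S-(h\circ g)^*S$ is an effective divisor supported on the finitely many curves contracted by $g$.
\end{lem}

\begin{proof}
If $G,H$ are reduced lifts, then $H\circ G$ is a polynomial $Q$ times a reduced lift of $h\circ g$. The difference in question is $(\deg S)\{Q=0\}$, and $g$ sends each component of $\{Q=0\}$ into the finite indeterminacy set of $h$.
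\end{proof}

\subsection{Lelong numbers and integrability}

We write $\nu(S,p)$ for the Lelong number of a positive closed $(1,1)$ current $S$ at $p$; see \cite[Chapter III]{Dem}. If $S=dd^cu$ near $p$ with $u$ plurisubharmonic, then $u(z)\leq\nu(S,p)\log\norm{z-p}+O(1)$ near $p$. If $S$ gives mass to a curve, then it dominates a positive multiple of that curve, so that $\nu(S,p)>0$ at each of its points. We will use the uniform version of Skoda's theorem.

\begin{thm}[See \cite{GZ17}, Chapter 8]
\label{thm:skoda}
There are $a,C>0$ such that $\int_{\cp^2}e^{a|\varphi|}\,dV\leq C$ for all $\omega$-psh functions $\varphi$ with $\sup\varphi=0$.
\end{thm}

\section{Toric maps}
\label{sec:maps}

For $x\in\torus$, $t\in\C^*$ and $m,v\in\Z^2$, we write
$$
x^m=x_1^{m_1}x_2^{m_2},\qquad t^v=(t^{v_1},t^{v_2}),\qquad \Log x=(-\log|x_1|,-\log|x_2|).
$$
For a polynomial $P\neq 0$ and $w\in\R^2$, we let $P^\flat(w)$ be the minimum of $\pair{m}{w}$ over the monomials $x^m$ that occur in $P$.

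\subsection{The surface $\rzt$}

Let $\tau\subset\R^2$ be a rational ray with primitive generator $u_\tau\in\Z^2$. In monomial coordinates on $\torus$ for which $u_\tau=(1,0)$, enlarge $\torus$ to $\C\times\C^*$. We call this the \emph{chart of $\tau$}, and the added curve $C_\tau=\{x_1=0\}$ a \emph{pole}. In the chart $\eta=\pm\frac{dx_1\wedge dx_2}{x_1x_2}$. A polynomial $P$ has order $P^\flat(u_\tau)$ along $C_\tau$.

Gluing all the charts along $\torus$ gives a complex surface $\rzt$, in which the poles are disjoint. Its other curves are closures of curves in $\torus$ and are called \emph{internal}. A \emph{divisor} on $\rzt$ may involve every pole, but only finitely many internal curves. In particular, each positively homogeneous function $\psi:\R^2\to\R$ defines a divisor
$$
D(\psi):=\sum_\tau\psi(u_\tau)\,C_\tau .
$$
The charts for $u_\tau=(1,0),(0,1),(-1,-1)$ cover all of $\cp^2$ but three points. So a divisor $D$ on $\rzt$ restricts to a divisor $D_{\cp^2}$ on $\cp^2$.

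Let $g=(g_1,g_2):\torus\tto\torus$ be a dominant rational map and $\hat g:\rzt\tto\rzt$ be its extension. For a curve $\Gamma\subset\rzt$, put $\ord_\Gamma g:=(\ord_\Gamma g_1,\ord_\Gamma g_2)\in\Z^2$. Near any $p\in\rzt$ we have
\begin{equation}
\label{eqn:local}
g=z\cdot\prod_{\Gamma\ni p}t_\Gamma^{\,\ord_\Gamma g},
\end{equation}
where $t_\Gamma$ is a local equation for $\Gamma$ and $z$ is a holomorphic map into $\torus$. If the vectors $\ord_\Gamma g$, $\Gamma\ni p$, all lie on one closed ray $\tau$, then \eqref{eqn:local} is a holomorphic map into the chart of $\tau$. This is automatic when at most one of the vectors is non-zero. Hence the set $\ind(\hat g)$ of points where $\hat g$ is not holomorphic is discrete. We can therefore define $\hat g^*D$ for a divisor $D$ by pulling back local equations off $\ind(\hat g)$. At a general point of $\Gamma$, formula \eqref{eqn:local} reads $g=z\,t_\Gamma^{ku_\tau}$, where $\ord_\Gamma g=ku_\tau$ and $k\geq 0$. It follows that
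\begin{equation}
\label{eqn:pullpoles}
\hat g^*D(\psi)=\sum_\Gamma\psi(\ord_\Gamma g)\,\Gamma .
\end{equation}

\begin{rem}
In \cite{DiRo}, a point $p\in\rzt$ lies outside $\ind(\hat g)$ when $g$ is holomorphic at $p$ as a map into every projective toric surface. The two definitions agree. In one direction, $\rzt$ maps holomorphically to every such surface. In the other, each monomial extends to a morphism from some toric surface to $\cp^1$. So under the condition of \cite{DiRo}, no function $g_1^{m_1}g_2^{m_2}$ has both a zero and a pole through $p$. This forces the vectors $\ord_\Gamma g$, $\Gamma\ni p$, onto one ray.
\end{rem}

\subsection{Tropicalization and internal stability}

Let $f$ be a toric map. Factoring its two coordinates, we write
\begin{equation}
\label{eqn:factor}
f(x)=y\cdot h_B(x)\cdot\prod_{j=1}^s P_j(x)^{v_j}.
\end{equation}
Here $y\in\torus$, the map $h_B$ is monomial with integer matrix $B$, the vectors $v_j\in\Z^2$ are non-zero, and the $P_j$ are irreducible polynomials that define distinct internal curves $E_j\subset\rzt$. We scale each $P_j$ so that the moduli of its coefficients sum to $1$. Note that $s\geq 1$ unless $f$ is a shifted monomial map.

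The \emph{tropicalization} of $f$ is the map
$$
A(w):=Bw+\sum_{j=1}^sP_j^\flat(w)\,v_j .
$$
It is Lipschitz and positively homogeneous, and $A(\Z^2)\subset\Z^2$. By \eqref{eqn:factor},
\begin{equation}
\label{eqn:orders}
\ord_{C_\tau}f=A(u_\tau),\qquad \ord_{E_j}f=v_j,\qquad \ord_\Gamma f=0\ \text{ for all other }\Gamma .
\end{equation}
The first equality says that $A$ records the image of each pole and the ramification along it. So $A$ is the map $A_f$ of \cite{DiRo}.

\begin{defn}
The map $f$ is \emph{internally stable} if, whenever $\rzf$ contracts an internal curve to a point $p$, the forward orbit $p,\rzf(p),\rzf^2(p),\dots$ avoids $\ind(\rzf)$.
\end{defn}

From now on $f$ satisfies the hypotheses of Theorem \ref{thm:main}. Internal stability enters only through the following lemma.

\begin{lem}
\label{lem:stable}
We have $(\rzf^n)^*D=(\rzf^*)^nD$ for all divisors $D$ on $\rzt$ and all $n\geq 0$.
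\end{lem}

\begin{proof}
First we check that $\rzf$ contracts no pole $C_\tau$. Since $A(u_\tau)\neq0$, near a general point of $C_\tau$ we have $f=(x_1^kz_1,z_2)$ in the charts of $\tau$ and $A(\tau)$, where $k\geq 1$ and $z_1,z_2$ are holomorphic and non-vanishing. Taking residues along $C_\tau$ in $f^*\eta=\rho\eta$ gives $k\,dz_2/z_2=\pm\rho\,dx_2/x_2$ on $C_\tau$. So $z_2$ is not constant there.

Now let $\Gamma\subset\rzt$ be any curve. As long as its successive images are curves, only countably many of its points are carried into $\ind(\rzf)$. If one of these curves is contracted, then it is internal, so the orbit of its image avoids $\ind(\rzf)$. Thus all but countably many points of $\Gamma$ have forward orbits that avoid $\ind(\rzf)$. Near such a point $\rzf^n$ is a composition of $n$ holomorphic germs, and the two divisors agree. So they have the same multiplicity along $\Gamma$.
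\end{proof}

\section{Irrational rotation and volume}
\label{sec:volumes}

We begin with the growth of the iterates of $A$. Recall the Denjoy--Koksma inequality \cite[Chapter VI, Theorem 3.1]{Her79}. Let $g$ be an orientation preserving circle homeomorphism with irrational rotation number, and let $\Phi$ be a function of bounded variation whose mean for an invariant probability measure is $\bar\Phi$. Then
$$
\Big|\sum_{k=0}^{q-1}\Phi\circ g^k-q\bar\Phi\Big|\leq\operatorname{Var}\Phi
$$
everywhere on the circle, whenever $q$ is the denominator of a convergent of the rotation number.

\begin{lem}
\label{lem:growth}
There is a number $r\geq 1$ with the following properties.
\begin{enumerate}
\item For each $\mu>r$ there is a Lipschitz function $N:\R^2\to\R$ such that $\norm{w}\leq N(w)\leq C\norm{w}$ and $N\circ A\leq\mu N$. In particular, $\norm{A^nw}\leq C\mu^n\norm{w}$.
\item If $\ell\neq 0$ is a linear form and $v\neq 0$ is a vector, then $\ell(A^kv)=0$ for at most two $k\geq0$, and $\sum_{k\geq0}r^{-k}|\ell(A^kv)|=\infty$.
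\end{enumerate}
\end{lem}

\begin{proof}
Apply the Denjoy--Koksma inequality to the map $w\mapsto Aw/\norm{Aw}$ of the unit circle and the Lipschitz function $\Phi(w)=\log\norm{Aw}$. With $r:=e^{\bar\Phi}$, we get infinitely many $q$ such that
\begin{equation}
\label{eqn:dk}
C^{-1}r^q\norm{w}\leq\norm{A^qw}\leq Cr^q\norm{w}\qquad\text{for all }w\in\R^2,
\end{equation}
with $C$ independent of $q$. Since $A$ preserves $\Z^2\setminus\{0\}$, we have $r\geq1$. For (1), choose $q$ so large that $Cr^q\leq\mu^q$, and take $N(w)=\sum_{k=0}^{q-1}\mu^{-k}\norm{A^kw}$.

No ray is periodic for $A$, and $\ker\ell$ contains only two rays. This gives the first assertion in (2). It also shows that the continuous, positively homogeneous function $\sum_{k=0}^2r^{-k}|\ell(A^kw)|$ is positive for $w\neq0$. So this function is bounded below by a positive multiple of $\norm{w}$. Taking $w=A^qv$ and using \eqref{eqn:dk}, we see that the terms of the series in (2) do not tend to zero.
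\end{proof}

The next result takes the place of the volume estimates in \cite[\S5]{DiRo}. Its proof does not use internal stability.

\begin{thm}
\label{thm:estimate}
For each $\mu>r$ there is $C>0$ such that
$$
\frac{1}{V(U)}\int_U|\varphi\circ f^n|\,dV\leq C\mu^n\Big(1+\log\frac1{V(U)}\Big)
$$
for all $n\geq0$, all Borel sets $U\subset\cp^2$ with $V(U)>0$, and all $\omega$-psh functions $\varphi$ with $\sup\varphi=0$.
\end{thm}

We will compare measures with the Haar measure $V_\torus:=\eta\wedge\bar\eta$. If $d$ is the topological degree of $f$, then $f^*\eta=\rho\eta$ gives
\begin{equation}
\label{eqn:haar}
f_*V_\torus=d\,|\rho|^{-2}\,V_\torus .
\end{equation}
The density $dV/dV_\torus$ is a constant multiple of $|x_1x_2|^2(1+|x_1|^2+|x_2|^2)^{-3}$. Hence there are $K,c_0>0$ such that
\begin{equation}
\label{eqn:density}
C^{-1}e^{-K\norm{\Log}}\,V_\torus\leq V\leq Ce^{-c_0\norm{\Log}}\,V_\torus .
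\end{equation}
Also $e^{-\epsilon\norm{\Log}}$ is $V_\torus$-integrable for every $\epsilon>0$, since $\Log_*V_\torus$ is a multiple of Lebesgue measure.

Now define functions on $\torus$ by
$$
\delta_j:=-\log|P_j|-P_j^\flat\circ\Log=\log\frac{\max_m|x^m|}{|P_j(x)|}\geq0,
$$
where the maximum is over the monomials of $P_j$. Applying $\Log$ to \eqref{eqn:factor} gives the exact formula
\begin{equation}
\label{eqn:approx}
\Log\circ f=A\circ\Log+\sum_{j=1}^s\delta_jv_j+\Log y .
\end{equation}

\begin{lem}
\label{lem:delta}
There is $a>0$ such that $\int_\torus e^{a\delta_j-\epsilon\norm{\Log}}\,dV_\torus<\infty$ for all $j$ and all $\epsilon>0$.
\end{lem}

\begin{proof}
Fix $j$ and let $\Omega=\{\norm{\Log}\leq1\}$. For $z\in\torus$, put $Q_z(x)=P_j(zx)/\max_m|z^m|$. Then $\delta_j(zx)\leq C-\log|Q_z(x)|$ for $x\in\Omega$. The largest modulus of a coefficient of $Q_z$ is bounded above and away from zero, uniformly in $z$. So the $\omega$-psh functions
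$$
\frac{1}{\deg P_j}\log|Q_z|-\frac12\log(1+|x_1|^2+|x_2|^2)
$$
have uniformly bounded suprema. By Theorem \ref{thm:skoda} and translation invariance of $V_\torus$, there are $a,C>0$ such that $\int_{z\Omega}e^{a\delta_j}\,dV_\torus\leq C$ for all $z$. Cover $\torus$ by translates $z\Omega$, one for each value $\Log z\in\Z^2$, and sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:estimate}]
If $\sigma$ is a probability measure and $\sigma\leq e^bW$ for some measure $W$, then Jensen's inequality gives
\begin{equation}
\label{eqn:jensen}
\int F\,d\sigma\leq\log\int e^F\,d\sigma\leq b+\log\int e^F\,dW
\end{equation}
for any $F$ with $e^F\in L^1(W)$. We will apply this three times. All constants below are independent of $n$, $U$ and $\varphi$.

Fix $\mu'\in(r,\mu)$, let $N$ be the function given by Lemma \ref{lem:growth} for $\mu'$, and put $H=N\circ\Log$. Since $N$ is Lipschitz, \eqref{eqn:approx} gives
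\begin{equation}
\label{eqn:drift}
H\circ f\leq\mu'H+C_1\Big(1+\sum_j\delta_j\Big).
\end{equation}
Put $\beta=1-\log V(U)\geq1$ and
$$
\sigma_0=V|_U/V(U),\qquad \sigma_n=f^n_*\sigma_0,\qquad H_n=\int H\,d\sigma_n .
$$
Then $\sigma_0\leq e^\beta V$, and \eqref{eqn:haar} and \eqref{eqn:density} give $\sigma_n\leq e^{C(\beta+n)}V_\torus$.

First apply \eqref{eqn:jensen} to $\sigma_0$, with $W=V$ and $F$ a small positive multiple of $H$. The function $e^F$ is integrable by \eqref{eqn:density}, so $H_0\leq C\beta$.

Next suppose that $H_n<\infty$, and apply \eqref{eqn:jensen} to $\sigma_n$, with $W=V_\torus$ and $F=a\delta_j-\epsilon H$. By Lemma \ref{lem:delta},
$$
a\int\delta_j\,d\sigma_n\leq\epsilon H_n+C(\epsilon)(\beta+n).
$$
Choose $\epsilon$ so that $\mu'+C_1s\epsilon/a\leq\mu$. Integrating \eqref{eqn:drift} against $\sigma_n$ then gives
$$
H_{n+1}\leq\mu H_n+C(\beta+n).
$$
Since $\mu>1$, it follows that $H_n\leq C\beta\mu^n$ for all $n$.

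Finally, apply \eqref{eqn:jensen} to $\sigma_n$, with $W=V_\torus$ and $F=a|\varphi|-KH$, where $a$ is now the constant in Theorem \ref{thm:skoda}. By that theorem and \eqref{eqn:density}, we have $\int e^F\,dV_\torus\leq C$. Hence
$$
a\int|\varphi|\,d\sigma_n\leq KH_n+C(\beta+n)\leq C\beta\mu^n,
$$
which is the desired bound.
\end{proof}

\section{Pullback by toric maps}
\label{sec:pullback}

By \eqref{eqn:pullpoles} and \eqref{eqn:orders}, each positively homogeneous $\psi$ satisfies
$$
\rzf^*D(\psi)=D(\psi\circ A)+\sum_{j=1}^s\psi(v_j)\,E_j .
$$
Induction and Lemma \ref{lem:stable} therefore give
\begin{equation}
\label{eqn:iterate}
(\rzf^n)^*D(\psi)=D(\psi\circ A^n)+\sum_{k=1}^n\sum_{j=1}^s\psi(A^{k-1}v_j)\,(\rzf^{n-k})^*E_j .
\end{equation}
To close up this recursion, we write each $E_i$ as a divisor $D(\psi_i)$ plus a principal divisor.

For $1\leq i\leq s$, choose two distinct monomials $x^m,x^{m'}$ that occur in $P_i$. Put
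$$
\psi_i(w):=\tfrac12\pair{m+m'}{w}-P_i^\flat(w),\qquad h_i:=\tfrac12\log\big|P_i^2/x^{m+m'}\big| .
$$
Then $\dv(P_i^2/x^{m+m'})=2\,(E_i-D(\psi_i))$ on $\rzt$. Moreover,
\begin{equation}
\label{eqn:positive}
\psi_i\geq|\ell_i|,\qquad\text{where }\ell_i(w):=\tfrac12\pair{m-m'}{w}\text{ is a non-zero linear form.}
\end{equation}
Let $X_{i,n}:=\big((\rzf^n)^*E_i\big)_{\cp^2}$. Pulling back the principal divisor and restricting to $\cp^2$, we obtain
\begin{equation}
\label{eqn:X}
X_{i,n}=\big((\rzf^n)^*D(\psi_i)\big)_{\cp^2}+dd^c(h_i\circ f^n).
\end{equation}

We add one more index, in order to keep track of the usual pullback on $\cp^2$. Let $S_0$ be the average of the three coordinate lines, and put
$$
X_{0,n}:=(f^n)^*S_0,\qquad \psi_0(w):=\tfrac13(w_1+w_2)-\min\{0,w_1,w_2\},\qquad h_0:=0 .
$$
Note that $\psi_0(w)>0$ for $w\neq0$. If $\Gamma\subset\cp^2$ is a curve and $w=\ord_\Gamma f^n$, then the orders along $\Gamma$ of the three components of a reduced lift of $f^n$ are obtained by subtracting $\min\{0,w_1,w_2\}$ from $0,w_1,w_2$. So $\Gamma$ has multiplicity $\psi_0(w)$ in $X_{0,n}$. By \eqref{eqn:pullpoles}, equation \eqref{eqn:X} therefore holds for $i=0$ as well.

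\begin{prop}
\label{prop:renewal}
For $0\leq i\leq s$ and $n\geq0$ we have
\begin{equation}
\label{eqn:renewal}
X_{i,n}=R_{i,n}+\sum_{k=1}^n\sum_{j=1}^s\psi_i(A^{k-1}v_j)\,X_{j,n-k},
\end{equation}
where the $R_{i,n}$ are currents on $\cp^2$ such that
\begin{itemize}
\item for each $\mu>r$ there is $C$ with $|\pair{R_{i,n}}{\theta}|\leq C\mu^n\norm{\theta}_{C^2}$ for all $n$ and all smooth $(1,1)$ forms $\theta$;
\item $\pair{R_{i,n}}{\omega}\geq0$ for all $n$, and $\pair{R_{i,0}}{\omega}>0$.
\end{itemize}
\end{prop}

\begin{proof}
By \eqref{eqn:iterate} and \eqref{eqn:X}, the equation holds with
$$
R_{i,n}=D(\psi_i\circ A^n)_{\cp^2}+dd^c(h_i\circ f^n).
$$
The first term is a combination of the three coordinate lines, with coefficients $\psi_i(A^nu)$ for $u=(1,0),(0,1),(-1,-1)$. These coefficients are non-negative, and they are $O(\mu^n)$ by Lemma \ref{lem:growth}. They do not all vanish when $n=0$, by \eqref{eqn:positive} and the positivity of $\psi_0$. The second term pairs to zero with $\omega$. Up to an additive constant, $h_i$ is a linear combination of two $\omega$-psh functions with supremum zero. So Theorem \ref{thm:estimate} with $U=\cp^2$ gives $\norm{h_i\circ f^n}_{L^1(V)}=O(\mu^n)$.
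\end{proof}

\section{The invariant current}
\label{sec:current}

For $0\leq i\leq s$ and $1\leq j\leq s$, consider the power series
$$
M_{ij}(t):=\sum_{k\geq1}\psi_i(A^{k-1}v_j)\,t^k .
$$
These have non-negative coefficients and converge for $|t|<1/r$. Let $M(t)$ be the square matrix $(M_{ij}(t))_{1\leq i,j\leq s}$, and let $L(t)$ be the row vector $(M_{0j}(t))_{1\leq j\leq s}$. Here we use the hypothesis that $f$ is not a shifted monomial map, so that $s\geq1$.

We recall Perron's theorem \cite[\S8.2]{HoJo}: the spectral radius of a matrix with positive entries is an algebraically simple eigenvalue, and it has left and right eigenvectors with positive entries.

\begin{lem}
\label{lem:renewal}
There are numbers $0<t_0<t_1<1/r$ and a matrix $\Pi$ with positive entries such that
$$
(I-M(t))^{-1}-\frac{\Pi}{1-t/t_0}
$$
is holomorphic on a neighborhood of the disk $|t|\leq t_1$.
\end{lem}

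\begin{proof}
By \eqref{eqn:positive} and Lemma \ref{lem:growth}(2), all but finitely many coefficients of each $M_{ij}$ are positive, and $M_{11}(t)\to\infty$ as $t\nearrow1/r$. For $t\in[0,1/r)$, the spectral radius of $M(t)$ is continuous, vanishes at $0$, and is at least $M_{11}(t)$. So it equals $1$ at some $t_0\in(0,1/r)$. Perron's theorem gives a positive column vector $\xi$ and a positive row vector $\zeta$ such that $M(t_0)\xi=\xi$, $\zeta M(t_0)=\zeta$ and $\zeta\xi=1$.

Suppose that $|t|\leq t_0$ and $t\neq t_0$. Since each $M_{ij}$ has two consecutive positive coefficients, we have $|M_{ij}(t)|<M_{ij}(t_0)$ for all $i,j$. So $M(t)$ strictly contracts the norm $\max_i|z_i|/\xi_i$ on $\C^s$, and $I-M(t)$ is invertible.

Near $t_0$, the simple eigenvalue $1$ continues to a holomorphic eigenvalue $\alpha(t)$ of $M(t)$, with holomorphic spectral projection $\Pi(t)$. The other eigenvalues stay away from $1$. So $(I-M(t))^{-1}-\Pi(t)/(1-\alpha(t))$ is holomorphic near $t_0$. We have $\Pi(t_0)=\xi\zeta$ and $\alpha'(t_0)=\zeta M'(t_0)\xi>0$. The lemma follows, with $\Pi=\xi\zeta/(t_0\alpha'(t_0))$ and $t_1$ slightly larger than $t_0$.
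\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:rate}]
Put $\lambda=1/t_0$ and $\kappa=1/t_1$, so that $\lambda>\kappa>r\geq1$. Fix $\mu\in(r,\kappa)$.

\smallskip
\emph{Convergence.} Given a smooth $(1,1)$ form $\theta$, consider the formal power series
$$
X_i(t)=\sum_{n\geq0}\pair{X_{i,n}}{\theta}t^n,\qquad R_i(t)=\sum_{n\geq0}\pair{R_{i,n}}{\theta}t^n .
$$
Let $X$ and $R$ be the column vectors with entries $X_i$ and $R_i$, $1\leq i\leq s$. Equation \eqref{eqn:renewal} says that $X=R+MX$ and $X_0=R_0+LX$. Since $M(0)=0$, we can solve to get
$$
X_0=R_0+L\,(I-M)^{-1}R .
$$
By Proposition \ref{prop:renewal}, each $R_i$ is holomorphic near the disk $|t|\leq t_1$ and bounded on it by $C\norm{\theta}_{C^2}$. Put $\Lambda(\theta):=L(t_0)\,\Pi\,R(t_0)$. By Lemma \ref{lem:renewal}, the function $X_0(t)-\Lambda(\theta)/(1-\lambda t)$ is holomorphic near the same disk, and it is bounded by $C\norm{\theta}_{C^2}$ on the circle $|t|=t_1$. Cauchy's estimates give
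\begin{equation}
\label{eqn:cauchy}
\left|\pair{(f^n)^*S_0}{\theta}-\lambda^n\Lambda(\theta)\right|\leq C\kappa^n\norm{\theta}_{C^2}.
\end{equation}

When $\theta=\omega$, all entries of $L(t_0)$, $\Pi$ and $R(t_0)$ are positive. Thus $c:=\Lambda(\omega)>0$, and \eqref{eqn:cauchy} becomes
$$
\deg(f^n)=c\lambda^n+O(\kappa^n).
$$
Hence $\ddeg(f)=\lambda>1$. It also follows from \eqref{eqn:cauchy} that the positive closed currents $(f^n)^*S_0/\deg(f^n)$, which have mass one, converge weakly to $T^*:=\Lambda/c$. So $T^*$ is a positive closed current of mass one.

Now let $S$ be any positive closed $(1,1)$ current of mass one. Write $S=\omega+dd^c\varphi$ and $S_0=\omega+dd^c\varphi_0$, with $\sup\varphi=\sup\varphi_0=0$. By Theorem \ref{thm:estimate},
$$
\left|\pair{(f^n)^*S-(f^n)^*S_0}{\theta}\right|=\left|\int(\varphi-\varphi_0)\circ f^n\;dd^c\theta\right|\leq C\mu^n\norm{\theta}_{C^2}.
$$
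Together with \eqref{eqn:cauchy}, this proves Theorem \ref{thm:rate}. Taking $S=\Gamma/\deg\Gamma$ gives the third conclusion of Theorem \ref{thm:main}.

\smallskip
\emph{Invariance.} Fix $k\geq1$. By Lemma \ref{lem:composition}, for every $n$ the difference
$$
(f^k)^*\frac{(f^n)^*S_0}{\deg(f^n)}-\frac{\deg(f^{n+k})}{\deg(f^n)}\cdot\frac{(f^{n+k})^*S_0}{\deg(f^{n+k})}
$$
is an effective divisor supported on the finitely many curves contracted by $f^k$. Such divisors form a closed cone, and $(f^k)^*$ is continuous. Letting $n\to\infty$, we find that
\begin{equation}
\label{eqn:invariance}
(f^k)^*T^*-\lambda^kT^*\ \text{ is an effective $\R$-divisor.}
\end{equation}
The case $k=1$ is the second conclusion of Theorem \ref{thm:main}.

\smallskip
\emph{No mass on curves.} Write $T^*=\omega+dd^c\varphi$ with $\sup\varphi=0$. Let $p\in\cp^2$ be a point at which every iterate of $f$ is holomorphic. This excludes only countably many points. Near $p$, the function $\varphi\circ f^k$ differs from a potential for $(f^k)^*T^*$ by a smooth function. By \eqref{eqn:invariance}, the Lelong number of $(f^k)^*T^*$ at $p$ is at least $\lambda^k\nu(T^*,p)$. So on the ball $U_\epsilon$ of small radius $\epsilon$ about $p$, we have
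$$
|\varphi\circ f^k|\geq\lambda^k\nu(T^*,p)\log(1/\epsilon)-C_k,
$$
with $C_k$ independent of $\epsilon$. The volume $V(U_\epsilon)$ is comparable to $\epsilon^4$. Apply Theorem \ref{thm:estimate} with $U=U_\epsilon$, divide by $\log(1/\epsilon)$, and let $\epsilon\to0$. This gives
$$
\lambda^k\nu(T^*,p)\leq4C\mu^k,
$$
with $C$ independent of $k$. Since $\mu<\lambda$, we conclude that $\nu(T^*,p)=0$. Every curve contains such a point $p$, so $T^*$ gives no mass to any curve.
\end{proof}

The proof identifies $1/\ddeg(f)$ as the positive number at which $M(t)$ has spectral radius one. We close by comparing this with the known formula for the maps of \cite{BDJ20}.

\begin{eg}
Those maps have the form $f=g\circ h$, where $h$ is monomial with matrix $A$ and, up to signs,
$$
g(x_1,x_2)=\left(x_1\frac{1-x_1+x_2}{x_1+x_2-1},\;x_2\frac{1+x_1-x_2}{x_1+x_2-1}\right).
$$
Here $s=3$, the tropicalization of $f$ is $A$, and the vectors $v_j$ are $(1,0)$, $(0,1)$ and $(-1,-1)$. Each $\psi_i$ with $i\geq 1$ differs from $\psi_0\circ A$ by a linear function. Since $A$ is linear and $\sum v_j=0$, we get
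$$
\sum_j\psi_i(A^{k-1}v_j)=\sum_j\psi_0(A^kv_j)=\deg(h^k).
$$
So every row of $M(t)$ has sum $\sum_{k\geq1}\deg(h^k)\,t^k$, and we recover the equation $\sum_{k\geq1}\deg(h^k)\,\ddeg(f)^{-k}=1$ of \cite[Proposition 2.8]{BDJ20}.
\end{eg}

\begin{thebibliography}{DDG10}

\bibitem[BDJ20]{BDJ20}
J.~P. Bell, J.~Diller and M.~Jonsson, \emph{A transcendental dynamical degree}, Acta Math. \textbf{225} (2020), 193--225; arXiv:1907.00675.

\bibitem[BFJ08]{BFJ08}
S.~Boucksom, C.~Favre and M.~Jonsson, \emph{Degree growth of meromorphic surface maps}, Duke Math. J. \textbf{141} (2008), 519--538.

\bibitem[Bro65]{Bro65}
H.~Brolin, \emph{Invariant sets under iteration of rational functions}, Ark. Mat. \textbf{6} (1965), 103--144.

\bibitem[Dem]{Dem}
J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.

\bibitem[DDG10]{DDG10}
J.~Diller, R.~Dujardin and V.~Guedj, \emph{Dynamics of meromorphic maps with small topological degree I: from cohomology to currents}, Indiana Univ. Math. J. \textbf{59} (2010), 521--561.

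\bibitem[DL16]{DiLi16}
J.~Diller and J.-L. Lin, \emph{Rational surface maps with invariant meromorphic two-forms}, Math. Ann. \textbf{364} (2016), 313--352.

\bibitem[DR1]{DiRo}
J.~Diller and R.~Roeder, \emph{Equidistribution without stability for toric surface maps}, Comment. Math. Helv., doi:10.4171/CMH/595; arXiv:2304.00992.

\bibitem[DR2]{DiRo2}
J.~Diller and R.~Roeder, \emph{Energy, equilibrium measure and entropy for toric surface maps}, arXiv:2509.04278.

\bibitem[Fav03]{Fav03}
C.~Favre, \emph{Les applications monomiales en deux dimensions}, Michigan Math. J. \textbf{51} (2003), 467--475.

\bibitem[FJ03]{FaJo03}
C.~Favre and M.~Jonsson, \emph{Brolin's theorem for curves in two complex dimensions}, Ann. Inst. Fourier \textbf{53} (2003), 1461--1501.

\bibitem[Fel68]{Fel68}
W.~Feller, \emph{An introduction to probability theory and its applications}, Vol.~I, 3rd ed., Wiley, 1968.

\bibitem[FLM83]{FLM83}
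A.~Freire, A.~Lopes and R.~Ma\~n\'e, \emph{An invariant measure for rational maps}, Bol. Soc. Brasil. Mat. \textbf{14} (1983), 45--62.

\bibitem[GZ17]{GZ17}
V.~Guedj and A.~Zeriahi, \emph{Degenerate complex Monge--Amp\`ere equations}, EMS Tracts in Mathematics 26, European Mathematical Society, 2017.

\bibitem[Her79]{Her79}
M.~R. Herman, \emph{Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations}, Publ. Math. IH\'ES \textbf{49} (1979), 5--233.

\bibitem[HJ13]{HoJo}
R.~A. Horn and C.~R. Johnson, \emph{Matrix analysis}, 2nd ed., Cambridge University Press, 2013.

\bibitem[Lyu83]{Ly83}
M.~Lyubich, \emph{Entropy properties of rational endomorphisms of the Riemann sphere}, Ergodic Theory Dynam. Systems \textbf{3} (1983), 351--385.

\bibitem[Ner26]{Ner26}
A.~Nerri\`ere, \emph{Random products of birational maps: equidistribution of preimages of curves}, arXiv:2605.19803.

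\bibitem[Sib99]{Sib99}
N.~Sibony, \emph{Dynamique des applications rationnelles de $\cp^k$}, in Dynamique et g\'eom\'etrie complexes, Panor. Synth\`eses 8, Soc. Math. France, 1999, 97--185.

\end{thebibliography}

\end{document}
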